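\documentclass[aps,prl,nofootinbib,amsmath,amssymb,twocolumn]{revtex4}

\begin{document}

\title{Searching for Dark Photon Dark Matter with the Unequal Mirrors of LIGO and Virgo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark photon searches with LIGO and Virgo treat the two mirrors of an arm as chemically identical, so that the dark force nearly cancels. These mirrors are in fact made from different grades of fused silica. We show that trace chlorine and hydroxyl give them different $B-L$ charges per unit mass, producing a strain that is suppressed by neither the dark matter velocity nor the light travel time. For nominal glass compositions the fractional charge difference is $(3\text{--}14)\times10^{-5}$. The best LIGO limits on the $B-L$ coupling then tighten by a factor of 15--75 at 20~Hz and 7--38 at 30~Hz, with no new data or hardware, and weaken around a cancellation between 90 and 200~Hz. The peak $2\sigma$ reach at design sensitivity improves from $2.4\times10^{-24}$ to $(0.8\text{--}3.9)\times10^{-25}$.
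\end{abstract}

\maketitle

\section{Introduction}

The particle nature of dark matter (DM) is an open question, and a very light gauge boson is one of the simplest candidates \cite{Nelson,GMR}. Such dark photon dark matter (DPDM) behaves as a classical field that oscillates at a frequency set by its mass $m_A$.\footnote{We set $c=\hbar=\varepsilon_0=1$. The Appendix gives the normalization in SI units.} If it gauges baryon number $B$, or baryon minus lepton number $B-L$, it exerts a periodic force on neutral matter \cite{Graham}. Whether or not the boson is the DM, its coupling is bounded by the equivalence principle tests of MICROSCOPE \cite{Touboul} and the E\"ot-Wash group \cite{Wagner}.

Pierce, Riles and Zhao \cite{PRZ} proposed looking for this force with gravitational wave (GW) detectors. Their signal comes from the gradient of the field along an arm, and was first sought in Ref.~\cite{Guo}. Morisaki {\it et al.} \cite{Morisaki} found a second and usually larger signal, which arises because the mirrors move while the light is in flight. The LIGO-Virgo-KAGRA (LVK) searches use the sum of the two \cite{O3,O4a}. So does the recent analysis by Xiao, Chen and Riles \cite{Xiao}, which gives the strongest limits from the first part of the fourth observing run (O4a) over most of 20--2560~Hz.

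These works assign one charge-to-mass ratio to all four arm mirrors. The force is then almost purely common mode. At 30~Hz, only about four parts per million (ppm) of the mirror motion appear in the measured arm length.

It is well known that mirrors of different materials would lift this suppression \cite{Graham,Michimura,Miller}. Michimura {\it et al.} \cite{Michimura} pointed out that KAGRA's auxiliary channels compare sapphire with silica, and those channels have been searched \cite{KAGRA}. Inoue, Nguyen and Obata \cite{Inoue} forecast a much deeper, quantum-noise-only reach for a new interferometer built with mixed materials. For scalar DM, small asymmetries in mirror thickness have been exploited \cite{Grote,Gottel}. The LVK paper notes that the $B-L$ limit depends on mirror composition, and obtains it by doubling the $B$ limit \cite{O4a}. We know of no calculation of the contrast between the silica mirrors already installed.

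In this letter we calculate that contrast. A charge difference of a few ppm competes with the known signals, so trace impurities matter. We find that they supply the dominant $B-L$ signal in the main strain channel below about 100~Hz. The response we derive holds for any composition. The numerical gains use nominal impurity levels, which are listed below and are not assays of the installed mirrors.

\section{Dark Photon Induced Displacement of Unequal Mirrors}

The $B-L$ charge of a neutral body is its neutron number $N$. For a body of mass $M$ we define $q=m_uN/M$, where $m_u$ is the atomic mass unit. We write the gauge coupling as $\epsilon e$. A dark electric field $\vec E\propto e^{-i(\omega t-\vec k\cdot\vec x)}$, with $\omega=2\pi f\simeq m_A$ and $\vec k=\omega\vec v$, displaces a free body by
\begin{equation}
\vec\xi(t,\vec x)=-\frac{\epsilon e\,q}{m_u\omega^2}\,\vec E(t,\vec x).
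\label{eq:xi}
\end{equation}
We consider $f\ge20$~Hz, where the suspended mirrors are free to an accuracy estimated in the Appendix.

Place the input test mass (I) of an arm at the origin and the end test mass (E) at $L\hat n$. Their charge contrast is
\begin{equation}
\eta\equiv q_{\rm I}/q_{\rm E}-1 .
\end{equation}
Light that returns to the input mirror at time $t$ left it at $t-2L$ and was reflected at $t-L$. Half the change in its round-trip time is therefore \cite{Morisaki}
\begin{equation}
\Delta L=\hat n\cdot\left[\vec\xi_{\rm E}(t-L)-\frac{\vec\xi_{\rm I}(t)+\vec\xi_{\rm I}(t-2L)}{2}\right].
\end{equation}
The arm cavity enhances this perturbation as it does any other change of the round trip, and calibration removes the enhancement. The last fraction equals $\cos(\omega L)\,\vec\xi_{\rm I}(t-L)$, so Eq.~(\ref{eq:xi}) gives
\begin{equation}
\Delta L=-\frac{\epsilon e\,q_{\rm E}}{m_u\omega^2}\,\hat n\cdot\vec E(t-L,\vec 0)\left[\Theta+e^{i\kappa}-1\right],
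\label{eq:arm}
\end{equation}
where $\kappa=\omega L\,\vec v\cdot\hat n$ and
\begin{equation}
\Theta=1-(1+\eta)\cos\omega L\simeq\tfrac12(\omega L)^2-\eta .
\label{eq:Theta}
\end{equation}
The term $e^{i\kappa}-1$ is the gradient signal of Ref.~\cite{PRZ}, and $(\omega L)^2/2$ is the travel-time signal of Ref.~\cite{Morisaki}. The contrast enters with no small kinematic factor. It multiplies the same field component as the travel-time term, so the two add in amplitude and share one antenna pattern and one line shape.

The strain is $h=(\Delta L_x-\Delta L_y)/L$. The two arms point in different directions, so a contrast common to both does {\it not} cancel in $h$. Its contribution is proportional to $\eta\,(\hat n_x-\hat n_y)\cdot\vec E$.

As in previous searches, we model the halo as a sum of plane waves with random phases and isotropic polarizations independent of $\vec v$. Then $\langle E_iE_j\rangle=\delta_{ij}\rho_{DM}/3$, and the signals in two perpendicular arms are uncorrelated. The bracket in Eq.~(\ref{eq:arm}) obeys
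\begin{equation}
\left|\Theta+e^{i\kappa}-1\right|^2=\Theta^2+4(1-\Theta)\sin^2\frac{\kappa}{2}\simeq\Theta^2+\kappa^2 .
\end{equation}
Summing the two arms, we obtain
\begin{equation}
\langle h^2\rangle=\frac{2\rho_{DM}}{3}\left(\frac{\epsilon e\,q_{\rm E}}{m_u\omega^2L}\right)^2{\cal R}^2(f,\eta),
\label{eq:power}
\end{equation}
with the response factor
\begin{equation}
{\cal R}^2=\left[\tfrac12(\omega L)^2-\eta\right]^2+\tfrac13\langle v^2\rangle(\omega L)^2 .
\label{eq:R}
\end{equation}
The last term is averaged over the orientation of the arms. If the arms have different contrasts, ${\cal R}^2$ is the mean of their two values. At $\eta=0$ we recover Eqs.~(22)--(24) of Ref.~\cite{Morisaki} for $\omega L\ll1$.

We take a Maxwellian halo, $\propto e^{-|\vec v+\vec v_\odot|^2/v_0^2}$, with $v_0=v_\odot=230$~km/s and $\rho_{DM}=0.4$~GeV/cm$^3$. This gives $\langle v^2\rangle=\frac52v_0^2$. For LIGO, $L=3994.5$~m and
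\begin{equation}
{\cal R}^2=\left(3.50\times10^{-5}f_{100}^2-\eta\right)^2+\left(5.86\times10^{-6}f_{100}\right)^2,
\label{eq:Rnum}
\end{equation}
where $f_{100}=f/(100~{\rm Hz})$. Setting $\eta=0$ at 30~Hz is justified only if the mirrors match to much better than 4~ppm.

\section{Dark Charge Contrast of the LIGO and Virgo Mirrors}

The input mirrors transmit a high-power beam and need very low absorption, while the end mirrors do not. Advanced LIGO therefore uses Heraeus Suprasil~3001 for the former and Suprasil~312 for the latter \cite{aLIGO}. Advanced Virgo uses Suprasil~3002 and 312 \cite{AdV}.

These grades differ chemically. Suprasil~3001 and 3002 are dried to remove hydroxyl (OH). The manufacturer quotes less than 1~ppm of OH by weight, and 1000--3000~ppm of chlorine \cite{Heraeus}. Suprasil~312 is a wet, or type~III, silica with 200~ppm of OH \cite{Numata}. Type~III glasses typically retain of order 100~ppm of chlorine \cite{Bruckner}. We know of no published chlorine assay of Suprasil~312 itself, and we {\it assume} a value between 0 and 300~ppm.

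Pure silica has $q_0=0.50126$. Chlorine is richer in neutrons, with $q=0.5214$, and hydrogen has almost none. For mass fractions $w$, the Appendix shows that
\begin{equation}
q/q_0=1+0.0406\,w_{\rm Cl}-0.0602\,w_{\rm OH}.
\label{eq:q}
\end{equation}
Chlorine raises the charge of the input mirror and hydroxyl lowers that of the end mirror. Both make $\eta$ positive.

Two smaller effects are also evaluated in the Appendix. The end mirror has the thicker tantala coating, and the two glasses may differ slightly in isotopic abundance. Altogether,
\begin{eqnarray}
\eta&=&0.0406\,(w_{\rm Cl}^{\rm I}-w_{\rm Cl}^{\rm E})+0.0602\,(w_{\rm OH}^{\rm E}-w_{\rm OH}^{\rm I})\nonumber\\
&&+\,\eta_{\rm coat}+\eta_{\rm iso}.
\label{eq:eta}
\end{eqnarray}
Table~\ref{tab:eta} lists the terms. Adding their extremes linearly gives
\begin{equation}
3\times10^{-5}\le\eta\le14\times10^{-5}.
\label{eq:range}
\end{equation}
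This interval is an envelope of the stated inputs and has no confidence level attached. We use its midpoint, $\eta=8.5\times10^{-5}$, as a benchmark.

\begin{table}[t]
\caption{\label{tab:eta}Contributions to the $B-L$ charge contrast between the input and end mirrors of LIGO.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Source & Input & End & $10^5\,\eta$\\
\hline
Cl (ppm) & 1000--3000 & 0--300 & 2.8 to 12.2\\
OH (ppm) & $<1$ & 200 & 1.2\\
Tantala ($\mu$m) & 0.73 & 2.11 & $-0.3$\\
Isotopes & & & $\pm0.7$\\
\hline
Total & & & 3.0 to 13.8
\end{tabular}
\end{ruledtabular}
\end{table}

Chlorine is both the largest and the least certain entry, but a large effect does not need its full nominal value. Any chlorine excess above 450~ppm in the input mirror gives $\eta>2\times10^{-5}$. By Eq.~(\ref{eq:Rnum}), that already raises the strain at 20~Hz tenfold. If the chlorine contents were equal, the other entries would leave $\eta=(0.9\pm0.7)\times10^{-5}$. The central value would raise the strain fourfold, but no gain would be assured.

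For $U(1)_B$ the coefficients in Eq.~(\ref{eq:q}) are about a hundred times smaller. The corresponding response changes by less than 15\% above 50~Hz, so we restrict our attention to $B-L$.

\section{Experimental Sensitivity to a Narrow Stochastic Line}

Write the one-sided signal spectrum as $\langle h^2\rangle g(\nu)$, with $\int g\,d\nu=1$, and let $S$ be the noise spectrum near the line. In an observation of length $T$, the periodogram values $P_j$ have spacing $1/T$ and means $S+\langle h^2\rangle g(\nu_j)$. In Gaussian noise they are independent with variance $S^2$.

Consider the statistic $\sum_ju_j(P_j/S-1)$. Its mean is $\sum_ju_j\langle h^2\rangle g(\nu_j)/S$, and its variance for a weak signal is $\sum_ju_j^2$. The Cauchy--Schwarz inequality shows that the best weights are $u_j\propto g(\nu_j)$. Summing over two detectors of equal sensitivity gives the signal-to-noise ratio
\begin{equation}
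{\rm SNR}=\frac{\langle h^2\rangle}{S}\sqrt{\frac{2T}{\Delta f}},\qquad \frac1{\Delta f}\equiv\int g^2\,d\nu .
\label{eq:SNR}
\end{equation}
This is the standard weak-signal result \cite{Foster}. It requires $T\Delta f\gg1$, and we will have $T\Delta f>10^3$.

A wave of speed $v$ has frequency $\nu=f(1+v^2/2)$. If $p(v)$ is the speed distribution, then $g=p(v)/(fv)$, and the Maxwellian integral is \cite{Foster}
\begin{equation}
\frac{\Delta f}{f}=\frac{\sqrt{2\pi}\,v_0v_\odot}{{\rm erf}(\sqrt2\,v_\odot/v_0)}=1.55\times10^{-6}.
\end{equation}
We assign this shape to the whole signal. The gradient term has a somewhat different shape \cite{Nakatsuka}, but it carries under 2\% of the power for $f\le50$~Hz throughout the range~(\ref{eq:range}).

The Earth's rotation also splits the line. Let $\hat d=(\hat n_x-\hat n_y)/\sqrt2$, and let $z$ be the polar axis. The signal covariance acquires the factor
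\begin{equation}
\hat d(t)\cdot\hat d(t')=d_z^2+(1-d_z^2)\cos\Omega_\oplus(t-t').
\end{equation}
Thus $g$ becomes a mixture of three shifted copies. Their squared weights sum to at least $1/3$, and $g\ge0$, so $\Delta f$ grows by at most a factor of 3. This costs at most $3^{1/4}=1.32$ in $\epsilon$. It affects the contrast and travel-time signals equally, and we omit it from the forecasts.

Combining Eqs.~(\ref{eq:power}) and (\ref{eq:SNR}), the smallest detectable coupling is
\begin{eqnarray}
\epsilon&=&1.47\times10^{-25}\left(\frac{10^{-4}}{\cal R}\right)\left(\frac{\sqrt S}{10^{-23}\,{\rm Hz}^{-1/2}}\right)\nonumber\\
&&\times\left(\frac{f}{30\,{\rm Hz}}\right)^{9/4}\left(\frac{\rm SNR}{2}\right)^{1/2}\left(\frac{2\,{\rm yr}}{T}\right)^{1/4}.
\label{eq:reach}
\end{eqnarray}

\section{Comparison with searches that assume identical mirrors}

At fixed $\epsilon$, the contrast multiplies the root-mean-square strain by
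\begin{equation}
G(f)=\frac{{\cal R}(f,\eta)}{{\cal R}(f,0)}.
\label{eq:G}
\end{equation}
This factor is independent of the detector noise, the observing time and the DM density.

The excess-power searches of Refs.~\cite{O4a,Xiao} bound the strength of a narrow line in each detector, and convert it to a coupling using ${\cal R}(f,0)$. Our signal has the line shape and antenna pattern of their travel-time term, so their strain limits apply to it unchanged. They quote a limit $\epsilon_B^{\rm pub}$ for a charge-to-mass ratio of $1/m_p$. Since $m_u/(m_pq_0)=1.98$, the $B-L$ limit that follows is
\begin{equation}
\epsilon_{B-L}<\frac{1.98\,\epsilon_B^{\rm pub}(f)}{G(f)}.
\label{eq:recast}
\end{equation}
The usual doubling rule is the case $G=1$. Those papers use a smaller $\langle v^2\rangle$ than ours, which makes Eq.~(\ref{eq:recast}) slightly conservative. Minimizing $G$ over the range~(\ref{eq:range}) gives a limit that holds for every contrast in it.

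The sign of $\eta$ matters. For $\eta>0$ the contrast and travel-time terms cancel at
\begin{equation}
f_\times=\frac{\sqrt{2\eta}}{2\pi L}=156~{\rm Hz}\left(\frac{\eta}{8.5\times10^{-5}}\right)^{1/2},
\end{equation}
which lies between 92 and 200~Hz for the range~(\ref{eq:range}). Equation~(\ref{eq:R}) shows that $G>1$ precisely when $f<f_\times/\sqrt2$. Above that frequency the doubling rule overstates the constraint. At $f_\times$ only the gradient signal remains, and the overstatement is a factor of 6--12. Near 240~Hz, where the LVK limit is strongest \cite{O4a}, it is a factor of 1.2--3.2.

The simultaneous Hanford--Livingston cross-correlation of Ref.~\cite{PRZ} barely sees the new signal. With equal contrasts in the two arms, the overlap reduction function for two detectors is $\hat d_1\cdot\hat d_2$. This is the same function as for the travel-time term, which Manita {\it et al.} showed to be small for that pair \cite{Manita}. From the arm directions \cite{Anderson}, it is $-0.03$ for Hanford--Livingston, $0.44$ for Hanford--Virgo and $0.73$ for Livingston--Virgo. Equation~(\ref{eq:recast}) should therefore be applied only to excess-power limits.

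Virgo has the same pairing of glasses, so the Livingston--Virgo correlation could check a candidate. For equal $\eta$, its shorter arms raise $f_\times$ by a factor of $4/3$.

\section{Results}

\begin{table*}[t]
\caption{\label{tab:res}Gain $G$ over the identical-mirror response of Refs.~\cite{Morisaki,O4a,Xiao}, and the $2\sigma$ reach in $\epsilon_{B-L}$ of two LIGO detectors after two years at design sensitivity. ``Benchmark'' means $\eta=8.5\times10^{-5}$. ``Range'' and ``worst case'' refer to Eq.~(\ref{eq:range}). The last column is the MICROSCOPE bound derived in the Appendix. The mass is $m_A=4.14\times10^{-13}f_{100}$~eV.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
 & & \multicolumn{2}{c}{Gain $G$} & $\sqrt S$ & \multicolumn{4}{c}{$10^{25}\,\epsilon_{B-L}$}\\
$f$ (Hz) & $10^6\,{\cal R}(f,0)$ & benchmark & range & ($10^{-24}\,{\rm Hz}^{-1/2}$) & $\eta=0$ & benchmark & worst case & MICROSCOPE\\
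\hline
20 & 1.83 & 45.7 & 15.7--75.8 & 19.0 & 61 & 1.3 & 3.9 & 5.3\\
30 & 3.61 & 22.7 & 7.4--37.9 & 9.20 & 37 & 1.7 & 5.0 & 6.7\\
40 & 6.08 & 13.1 & 4.0--22.1 & 6.15 & 28 & 2.2 & 7.1 & 8.3\\
50 & 9.24 & 8.3 & 2.3--14.2 & 4.99 & 25 & 3.0 & 11 & 9.9\\
70 & 17.7 & 3.8 & 0.76--7.0 & 4.24 & 24 & 6.2 & 31 & 13\\
100 & 35.5 & 1.4 & 0.17--3.0 & 3.97 & 25 & 17 & 150 & 20\\
150 & 79.3 & 0.14 & 0.11--0.78 & 3.85 & 27 & 200 & 240 & 35\\
250 & 220 & 0.61 & 0.37--0.86 & 3.79 & 30 & 49 & 82 & 96
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:res} evaluates Eqs.~(\ref{eq:reach}) and (\ref{eq:G}). The gain columns can be applied directly to the O4a limit curves of Refs.~\cite{O4a,Xiao} through Eq.~(\ref{eq:recast}). We have not reanalyzed the strain data.

For every contrast in the range~(\ref{eq:range}), the limits improve at all frequencies from 20 to 65~Hz. At 20~Hz the improvement in $\epsilon$ is at least a factor of 15, and at 30~Hz at least a factor of 7. For the benchmark these factors are 46 and 23, or about 2000 and 500 in $\epsilon^2$.

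For the forecasts we follow Ref.~\cite{PRZ} in taking $T=2$~yr, with ${\rm SNR}=2$ for exclusion and ${\rm SNR}=7$ for discovery. We use the analytic fit to the Advanced LIGO design noise \cite{Ajith},
\begin{eqnarray}
\frac{S}{10^{-48}\,{\rm Hz}^{-1}}&=&0.0152x^{-4}+0.2935x^{9/4}+2.7951x^{3/2}\nonumber\\
&&-\,6.5080x^{3/4}+17.7622,
\end{eqnarray}
where $x=f/(245.4~{\rm Hz})$. Excess noise or instrumental lines would degrade the reach at the affected frequencies, but would leave $G$ unchanged.

With identical mirrors, the best reach anywhere in the band is $2.4\times10^{-24}$. With the contrast it is $1.3\times10^{-25}$ for the benchmark, and $(0.8\text{--}3.9)\times10^{-25}$ over the range~(\ref{eq:range}). The peak sensitivity thus improves by a factor of 6--30.

This changes the comparison with equivalence principle tests. With identical mirrors, LIGO would fall short of MICROSCOPE by a factor of 3--12 between 20 and 40~Hz. For the benchmark it goes about four times deeper than MICROSCOPE there, and in the worst case it is roughly level. The discovery threshold is $\sqrt{7/2}=1.87$ times the tabulated reach. For the benchmark this leaves a $5\sigma$ discovery window from 20~Hz to beyond 50~Hz, or $m_A\simeq(0.8\text{--}2)\times10^{-13}$~eV, even after the largest possible sidereal correction.

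\section{Conclusion}

The response of LIGO and Virgo to $B-L$ dark photons at low frequency is governed by the trace composition of their mirrors. For nominal compositions, this strengthens LIGO's limits at 20--30~Hz by roughly one to two orders of magnitude using data already recorded. It also produces a cancellation at higher frequency that existing $B-L$ interpretations omit.

These numbers are conditional on Table~\ref{tab:eta}, and in particular on the chlorine content of the two glasses. That uncertainty can be removed without touching the detectors. Measuring the chlorine difference in offcuts of the substrates to 100~ppm would fix its contribution to $\eta$ to $4\times10^{-6}$. Mass spectrometry of the same samples would fix $\eta_{\rm iso}$.

In future detectors the contrast can be chosen. For example, end mirrors doped with 1\% fluorine would give $\eta\simeq-4\times10^{-4}$. The negative sign removes the cancellation, and $G\simeq13$ at 100~Hz for 4~km arms. We have not examined whether such glass has acceptable mechanical loss.

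\section{Appendix}

Here we derive the entries of Table~\ref{tab:eta}, estimate the effects neglected in Eq.~(\ref{eq:arm}), and obtain the MICROSCOPE bound.

{\it Impurities.} With natural abundances \cite{Meija}, the mean neutron numbers $N$ and atomic weights $A$ are
\begin{center}
\begin{tabular}{lccccc}
 & Si & O & Cl & OH & F\\
$N$ & 14.1087 & 8.0045 & 18.485 & 8.0046 & 10\\
$A$ & 28.0855 & 15.9994 & 35.453 & 17.0073 & 18.9984
\end{tabular}
\end{center}
so that $q_0=30.1177/60.0843=0.50126$.

A monovalent group X enters the glass when one Si--O--Si bridge is replaced by two Si--X bonds. Each X therefore adds $N_X-N_{\rm O}/2$ neutrons and a mass $(A_X-A_{\rm O}/2)m_u$. A body of mass $M$ contains $w_XM/(A_Xm_u)$ such groups. Hence $q/q_0=1+\sum_Xc_Xw_X$, with
\begin{equation}
c_X=\frac{(N_X-N_{\rm O}/2)/q_0-(A_X-A_{\rm O}/2)}{A_X}.
\end{equation}
This gives $c_{\rm Cl}=0.0406$, $c_{\rm OH}=-0.0602$ and $c_{\rm F}=0.0509$. The bonding model hardly matters: dissolved Cl$_2$ would give $0.0402$. Counting all nucleons in place of neutrons gives the $U(1)_B$ values $c_{\rm Cl}\simeq4\times10^{-4}$ and $c_{\rm OH}\simeq-6\times10^{-4}$.

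{\it Coatings.} The titania-doped tantala layers total 0.73~$\mu$m on the input mirror and 2.11~$\mu$m on the end mirror \cite{Granata}. They have density 6.65~g/cm$^3$ \cite{Amato} and $q\simeq0.575$. Over a face 34~cm in diameter, the extra mass on the end mirror is 0.83~g. Then
\begin{equation}
\eta_{\rm coat}=-\frac{0.83~{\rm g}}{40~{\rm kg}}\left(\frac{0.575}{q_0}-1\right)=-3\times10^{-6}.
\end{equation}
The silica layers have essentially the same $q$ as the substrate. Fittings common to both mirrors cancel in $\eta$. An unmatched gram of metal, with $q\le0.6$, would contribute at most $5\times10^{-6}$.

{\it Isotopes.} Adding $\delta N$ neutrons per SiO$_2$ unit changes $q$ by the fraction $\delta N(1/30.12-1/60.08)$. For mass-dependent fractionation, a shift of one per mil in $^{18}$O/$^{16}$O gives $\delta N=8.6\times10^{-6}$. The same shift in $^{30}$Si/$^{28}$Si gives $\delta N=8.0\times10^{-5}$. We allow the two glasses to differ by 20 per mil in oxygen and 3 per mil in silicon, so that $|\eta_{\rm iso}|\le7\times10^{-6}$.

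{\it Suspensions.} Let $\delta_j=q_j/q_0-1$ for stage $j$ of the quadruple pendulum, with $j=4$ the mirror. Let $1+y_j$ be the displacement of that stage in units of the free displacement of pure silica. The horizontal equations of motion are
\begin{equation}
y_j=\delta_j+\frac{k_j(y_j-y_{j-1})+k_{j+1}(y_j-y_{j+1})}{M_j\omega^2},
\end{equation}
where $k_j$ is the stiffness of the link above stage $j$ and $k_5=0$.

The last two links are 0.34~m and 0.60~m long and each supports a 40~kg silica stage \cite{Aston}. Thus $\sqrt{k_3/M_3}/2\pi\simeq1.2$~Hz and $\sqrt{k_4/M_4}/2\pi\simeq0.64$~Hz. The steel stage above them has $|y_2|\lesssim0.1$. Allowing $|\delta_3|\le10^{-3}$ for metal fittings, we find at 20~Hz that $|y_3|\lesssim1.4\times10^{-3}$ and $|y_4-\delta_4|\lesssim2\times10^{-6}$. This correction falls at least as fast as $f^{-2}$. It is also nearly equal for the two mirrors, whose suspensions share one design, and only the difference affects $\eta$.

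{\it Beam splitter.} The beam splitter is made of the same glass as the input mirrors \cite{aLIGO}. It hangs directly from a metal stage, so at 20~Hz its motion departs from theirs by a fraction of order $0.1\,(0.7/20)^2\simeq10^{-4}$. Its motion enters the strain channel reduced by $\pi/(2{\cal F})=3.5\times10^{-3}$, where ${\cal F}=450$ is the arm finesse. The equivalent contrast is below $10^{-6}$.

{\it Equivalence principle bound.} For a uniform Earth of radius $R_\oplus$ and an orbit of radius $r=R_\oplus+710$~km, the dark photon produces the E\"otv\"os parameter \cite{Wagner,Fayet}
\begin{eqnarray}
\delta_{\rm Ti,Pt}&=&\frac{\epsilon^2\alpha_{EM}}{G_Nm_u^2}\,q_\oplus\,(q_{\rm Pt}-q_{\rm Ti})\,Y,\\
Y&=&\frac{3(s\cosh s-\sinh s)}{s^3}\,(1+m_Ar)\,e^{-m_Ar},\nonumber
\end{eqnarray}
where $s=m_AR_\oplus$. With $q_\oplus=0.51$ and $q_{\rm Pt}-q_{\rm Ti}=0.056$ for the two alloys, this is $3.6\times10^{34}\epsilon^2Y$. MICROSCOPE measured $(-1.5\pm2.3\pm1.5)\times10^{-15}$ \cite{Touboul}. Its $2\sigma$ upper value of $4.0\times10^{-15}$ gives $\epsilon<3.3\times10^{-25}/\sqrt Y$. The E\"ot-Wash bound is a few times $10^{-24}$ even at infinite range \cite{Wagner}, so it is the weaker of the two below 100~Hz.

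{\it SI units.} Equation~(\ref{eq:power}) reads
\begin{equation}
\sqrt{\langle h^2\rangle}=\sqrt{\frac23}\,\frac{a\,{\cal R}}{\omega^2L},\qquad a=\frac{\epsilon e\,q_0}{m_u}\sqrt{\frac{\rho_{DM}}{\varepsilon_0}},
\end{equation}
with $a=1.30\times10^{11}\,\epsilon$~m/s$^2$. Inside ${\cal R}$, replace $\omega L$ by $\omega L/c$ and $v$ by $v/c$.

\end{document}
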